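\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{{\rm cl}}
\newcommand{\fl}{{\rm fl}}
\begin{document}

\begin{center}
{\Large\bf Fermi-Dirac partons and the exact link between the Gottfried defect and the antiquark polarizations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For Fermi-Dirac partons in chemical equilibrium we eliminate the weight function, the temperature, the potentials and the liquid term. The antiquark polarizations are then given in closed form by the unpolarized distributions and the inclusive polarized ones. For an arbitrary spectrum of levels we prove optimal bounds, which become narrow when the transverse motion is thermal. In that case $\bar d-\bar u=0.118$ and axial charges $0.84$ and $-0.43$ imply $0.066<\Delta\bar u<0.072$, $-0.094<\Delta\bar d<-0.084$ and $1.31<(\Delta\bar u-\Delta\bar d)/(\bar d-\bar u)<1.37$.
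\end{abstract}

\section{Introduction}

Buccella, Miele, Migliore and Tibullo \cite{BMMT} fitted deep inelastic data with Fermi-Dirac distributions, completed at small $x$ by an unpolarized {\it liquid} term. Their fit suggested a link between the defects in the Gottfried and spin sum rules, but with the weight function left free it could not fix even the signs of the antiquark polarizations. Here we add the condition of chemical equilibrium, adopted by later statistical models, and derive the link for every weight function, temperature and liquid term.

Section 2 recalls what is known and proves the new relations. Section 3 applies them to the sum rules, and the last section collects the conclusions.

\section{Pauli exclusion principle and the antiquark polarizations}

An excess of $\bar d$ over $\bar u$ was attributed to the Pauli principle by Field and Feynman \cite{FF}. In \cite{BMMT} each light parton of given helicity is described by
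\begin{equation}
p(x)=L(x)+f(x)\,F\!\left(\frac{x-\tilde x(p)}{\bar x}\right),\qquad F(y)=\frac1{e^y+1},
\label{form}
\end{equation}
where the liquid term $L$, the weight $f\ge0$ and the temperature $\bar x$ are common to all species. The antiquark potentials were free in that work. Bhalerao \cite{Bh96} and Bourrely, Buccella and Soffer \cite{BBS} fixed them by the equilibrium condition
\begin{equation}
\tilde x(\bar q^{\dn})=-\tilde x(q^{\up}),\qquad \tilde x(\bar q^{\up})=-\tilde x(q^{\dn}),
\label{equil}
\end{equation}
which we assume throughout. Let us put
\begin{equation}
\delta=\bar d-\bar u,\qquad \Delta=\Delta\bar u-\Delta\bar d .
\end{equation}
From the ordering of the potentials Bhalerao \cite{Bh00} deduced
\begin{equation}
\Delta\bar u>0>\Delta\bar d,\qquad \Delta>\delta>0 .
\label{known}
\end{equation}
As far as we know, these are the strongest constraints on the polarized sea obtained in such models without fitting. The magnitudes have come from fits with particular weights \cite{BBS,BS15,BBGS,B26}; those of \cite{BBS,BS15} gave $\Delta\approx\delta$. Outside the statistical models, Gl\"uck and Reya \cite{GR} proposed the empirical rules $u\bar u=d\bar d$ and $\Delta u\,\Delta\bar u=\Delta d\,\Delta\bar d$. Cao and Signal \cite{CS} bounded the Pauli blocking contribution to $\Delta$ in the bag model.

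\medskip\noindent{\bf The distributions.}
We label $d^\up,u^\dn,d^\dn,u^\up$ by $i=1,2,3,4$, and call $\bar q_i$ the antiquark of opposite helicity. We allow any spectrum of levels at each $x$:
\begin{equation}
q_i(x)=L(x)+\int\!\rho_x(d\eps)\,F(\eps-\mu_i),\qquad
\bar q_i(x)=L(x)+\int\!\rho_x(d\eps)\,F(\eps+\mu_i).
\label{general}
\end{equation}
Here $\mu_i=\tilde x(q_i)/\bar x$, and $\rho_x$ is a positive measure on $\eps\ge0$.

A symbol without argument will denote either the value at one $x$ or the integral over $x$ with a fixed non-negative weight. The corresponding measure is called $\rho$. We require that $\int e^{-\eps}d\rho$ be finite and that $\rho$ not be concentrated at $\eps=0$. The liquid cancels in all the differences used below. There are three cases.
\begin{itemize}
\item[(A)] $\rho$ is a single level. This is Eq.(\ref{form}) at fixed $x$, with $f(x)$ states at $\eps=x/\bar x$.
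\item[(B)] $\rho$ is arbitrary. This includes all the moments of Eq.(\ref{form}).
\item[(C)] $\rho(d\eps)=g(\eps)d\eps$, with $g$ non-decreasing on $[0,\infty)$.
\end{itemize}
Case (C) arises when the transverse motion shares the thermal distribution, so that the Fermi factor is replaced by
\begin{equation}
\int d^2k_T\,F\!\left(\eps_0(x)+k_T^2/w(x)-\mu\right),\qquad \eps_0\ge0,\quad w>0 .
\label{kt}
\end{equation}
At each $x$ the density of states is then a step at $\eps_0(x)$, and its integral over $x$ is non-decreasing for {\it any} $f$, $\eps_0$ and $w$. The phase space of the light-front gas of \cite{ZSM} is also of type (C).

As in \cite{Bh00}, we use the charges $v_i=q_i-\bar q_i$. With $q_v=q-\bar q$ and $a_q=\Delta q+\Delta\bar q$ they are
\begin{equation}
v_1=\frac{d_v+a_d}2,\quad v_2=\frac{u_v-a_u}2,\quad
v_3=\frac{d_v-a_d}2,\quad v_4=\frac{u_v+a_u}2 .
\label{charges}
\end{equation}
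Define
\begin{equation}
n(\mu)=\int F(\eps-\mu)\,d\rho,\qquad v(\mu)=n(\mu)-n(-\mu),\qquad
e^{2\theta}=\frac{n'(\mu)}{n'(-\mu)} .
\end{equation}
The function $v(\mu)$ is odd and strictly increasing, and $v_i=v(\mu_i)$. The measured first moments satisfy $0<v_1<v_2<v_3<v_4$. The same order therefore holds for the potentials, and for the charges at every $x$.

The number of antiquarks removed per unit of added charge is
\begin{equation}
r(v)=-\frac{d\,n(-\mu)}{dv}=\frac1{1+e^{2\theta}} .
\end{equation}
With $l_k=v_{k+1}-v_k$ and $J_k=\bar q_k-\bar q_{k+1}=\int_{v_k}^{v_{k+1}}r\,dv$, we have
\begin{equation}
\delta=J_1+J_3,\qquad \Delta\bar u=J_2+J_3,\qquad
\Delta\bar d=-J_1-J_2,\qquad \Delta=\delta+2J_2 .
\label{J}
\end{equation}
We shall compare $r$ with two reference functions,
\begin{equation}
r^\cl(v;K)=\frac12\left(1-\frac v{\sqrt{v^2+K^2}}\right),\qquad
r^\fl(v;\Lambda)=\frac1{1+e^{v/\Lambda}} .
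\end{equation}
The first belongs to the classical gas, $n=Ke^\mu/2$, and the second to the flat density of states $g=\Lambda$. Their integrals $J_k^\cl(K)$ and $J_k^\fl(\Lambda)$ are the decrements between $v_k$ and $v_{k+1}$ of
\begin{equation}
\tfrac12\left(\sqrt{v^2+K^2}-v\right)\qquad\mbox{and}\qquad
\Lambda\ln\left(1+e^{-v/\Lambda}\right).
\label{prim}
\end{equation}
Both reference functions increase from $0$ to $1/2$ with their parameter. For any spectrum we can write
\begin{equation}
r(v)=r^\cl(v;K(v))=r^\fl(v;\Lambda(v)),\qquad
K(v)=\frac v{\sinh\theta},\quad \Lambda(v)=\frac v{2\theta}.
\end{equation}
Our results rest on two monotonicity properties of these scales.

\medskip\noindent{\bf First property.}
{\it For every spectrum, $K(v)$ is non-increasing for $v>0$. It is constant for a single level.}

To prove it, put $t=\tanh(\eps/2)$ and $\tau=\tanh(\mu/2)$, so that
\begin{equation}
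F(\eps-\mu)=\frac{(1-t)(1+\tau)}{2(1-t\tau)} .
\label{Ft}
\end{equation}
In terms of the finite measure $d\sigma=(1-t^2)d\rho/2$, define
\begin{equation}
B_\pm=\int\frac{d\sigma}{(1\mp t\tau)^2},\qquad M=\int\frac{d\sigma}{1-t^2\tau^2}.
\end{equation}
Then $dn(\pm\mu)/d\tau=\pm B_\pm$, $v=2\tau M$ and $e^{2\theta}=B_+/B_-$. In particular $\theta>0$, so that $0<r<1/2$.

Let $Z=(1+t\tau)/(1-t\tau)\ge1$, and let brackets denote the average with the probability $d\sigma/[M(1-t^2\tau^2)]$. We have
\begin{equation}
B_\pm=M\langle Z^{\pm1}\rangle,\qquad
\tau\frac{dB_\pm}{d\tau}=M\langle Z^{\pm2}-Z^{\pm1}\rangle,\qquad
\tau\frac{d\ln v}{d\tau}=\frac{\langle Z+Z^{-1}\rangle}2 .
\end{equation}
Since $\tanh\theta=\langle Z-Z^{-1}\rangle/\langle Z+Z^{-1}\rangle$, it follows that
\begin{equation}
-2\tau\tanh\theta\,\frac{d\ln K}{d\tau}
=\frac{{\rm Var}\,Z}{\langle Z\rangle}-\frac{{\rm Var}\,Z^{-1}}{\langle Z^{-1}\rangle}.
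\label{var}
\end{equation}
For a single level both variances vanish. In general, take three independent copies $z_1,z_2,z_3$ of $Z$ and use ${\rm Var}\,Z=\langle(z_1-z_2)^2\rangle/2$, and likewise for $Z^{-1}$. Symmetrizing gives
\begin{equation}
6\left[\langle Z^{-1}\rangle{\rm Var}\,Z-\langle Z\rangle{\rm Var}\,Z^{-1}\right]
=\left\langle\frac{T}{(z_1z_2z_3)^2}\right\rangle ,
\end{equation}
where
\begin{equation}
T=\sum_{\rm cyclic}(z_1-z_2)^2z_3\,(z_1^2z_2^2-z_3^2).
\end{equation}
As $T$ is symmetric, we may suppose $1\le z_1\le z_2\le z_3$. The term containing $(z_3-z_2)^2$ is non-negative. In the other two we use $z_1^2z_2^2\ge z_2^2$ and $z_1^2z_3^2\ge z_3^2$, and obtain
\begin{align}
T&\ge(z_3^2-z_2^2)\left[(z_3-z_1)^2z_2-(z_2-z_1)^2z_3\right]\nonumber\\
&=(z_3^2-z_2^2)(z_3-z_2)(z_2z_3-z_1^2)\ge0 .
\end{align}
Thus the r.h.s. of Eq.(\ref{var}) is non-negative, which proves the property.

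\medskip\noindent{\bf Second property.}
{\it In case (C), $\theta$ is a concave function of $v>0$. Since $\theta=0$ at $v=0$, $\Lambda(v)$ is non-decreasing.}

Write $g(\eps)=\nu([0,\eps])$ with $\nu$ a positive measure. An integration by parts gives $n'(\mu)=\int F(\eps-\mu)\,d\nu$. With $d\kappa=(1-t)d\nu/2$, Eq.(\ref{Ft}) yields
\begin{equation}
n'(\pm\mu)=(1\pm\tau)b_\pm,\qquad b_\pm=\int\frac{d\kappa}{1\mp t\tau}.
\end{equation}
Because $0\le t\le1$,
\begin{equation}
b_-\le b_+\le\frac{1+\tau}{1-\tau}\,b_- .
\label{bb}
\end{equation}
Primes denote derivatives in $\mu$, and $\gamma=\tau'=(1-\tau^2)/2$. Differentiating, we find $b_\pm'/b_\pm=\pm\xi_\pm$ and $b_\pm''/b_\pm=\xi_\pm-P_\pm$, where
\begin{equation}
\xi_\pm=\frac\gamma{b_\pm}\int\frac{t\,d\kappa}{(1\mp t\tau)^2},\qquad
P_\pm=\frac{\gamma(1\pm\tau)}{b_\pm}\int\frac{t(1-t)\,d\kappa}{(1\mp t\tau)^3}.
\end{equation}
The second inequality in (\ref{bb}) gives $P_+\ge P_-$. Let $\bar t_\pm$ be the mean of $t$ with weight $d\kappa/(1\mp t\tau)$. The ratio of the two weights increases with $t$, so $\bar t_+\ge\bar t_-$. Hence
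\begin{equation}
\xi_+\ge\gamma\bar t_+\ge\gamma\bar t_-\ge\xi_-\ge0 .
\end{equation}
From $2\theta=\mu+\ln(b_+/b_-)$ we get $2\theta'=1+\xi_++\xi_-\ge1$ and
\begin{equation}
2\theta''=(\xi_+-\xi_-)(1-\xi_+-\xi_-)-(P_+-P_-)\le\xi_+-\xi_- .
\label{th2}
\end{equation}
Next, $v'=(1+\tau)b_++(1-\tau)b_-$ gives
\begin{equation}
v''-(\xi_+-\xi_-)v'=\gamma(b_+-b_-)+(1+\tau)b_+\xi_--(1-\tau)b_-\xi_+ .
\label{v2}
\end{equation}
Using $b_+\ge b_-$, $1+\tau\ge1+t\tau$ and $1-\tau\le1-t\tau$, we have
\begin{equation}
(1+\tau)b_+\xi_-\ge\gamma\!\int\!\frac{t\,d\kappa}{1+t\tau},\qquad
(1-\tau)b_-\xi_+\le\gamma\!\int\!\frac{t\,d\kappa}{1-t\tau}.
\end{equation}
The r.h.s. of Eq.(\ref{v2}) is therefore at least
\begin{equation}
\gamma\int(1-t)\left(\frac1{1-t\tau}-\frac1{1+t\tau}\right)d\kappa\ge0 .
\end{equation}
Together with Eq.(\ref{th2}) and $2\theta'\ge1$, this shows that
\begin{equation}
2\theta''\le\xi_+-\xi_-\le\frac{v''}{v'}\le2\theta'\,\frac{v''}{v'} .
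\end{equation}
So $d\theta/dv=\theta'/v'$ is non-increasing, as claimed.

\medskip\noindent{\bf The closed formula.}
Since $0<r<1/2$, the measured $\delta$ determines unique scales $K_0$ and $\Lambda_0$ through
\begin{equation}
J_1^\cl(K_0)+J_3^\cl(K_0)=\delta=J_1^\fl(\Lambda_0)+J_3^\fl(\Lambda_0).
\label{roots}
\end{equation}
We mark with ``cl'' and ``fl'' the polarizations that Eq.(\ref{J}) gives at these scales. With $R_i=(v_i^2+K_0^2)^{1/2}$, the first equation and the classical values read
\begin{equation}
\begin{gathered}
R_2+R_4-R_1-R_3=u+\bar u-d-\bar d,\\
\Delta\bar u^\cl=\tfrac12(a_u+R_2-R_4),\qquad
\Delta\bar d^\cl=\tfrac12(a_d+R_3-R_1).
\end{gathered}
\label{closed}
\end{equation}
In case (A) the scale $K(v)$ is constant and must equal $K_0$. Hence {\it Eqs.(\ref{form}) and (\ref{equil}) imply, at every $x$,}
\begin{equation}
\Delta\bar u(x)=\Delta\bar u^\cl(x),\qquad \Delta\bar d(x)=\Delta\bar d^\cl(x),
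\label{A}
\end{equation}
{\it whatever the degeneracy of the gas.} No parameter of the model is left in Eq.(\ref{closed}).

The same fact can be written as a shifted law of mass action, which is easily checked from Eq.(\ref{form}):
\begin{equation}
(q_i-c)(\bar q_i-c)=\frac{K_0^2}4,\qquad
K_0=\frac f{\sinh(x/\bar x)},\quad c=L-\frac f{e^{2x/\bar x}-1}.
\label{mass}
\end{equation}
For $c=0$ it gives $u\bar u-\Delta u\Delta\bar u=d\bar d-\Delta d\Delta\bar d$, the difference of the two rules of \cite{GR}.

\medskip\noindent{\bf The bounds.}
We use three conditions on measured quantities, all satisfied by the first moments:
\begin{align}
&v_1^2+v_3^2\le2v_2^2,\qquad v_*\equiv\frac{v_2v_3}{2v_2-v_3}\le v_4,\label{cond1}\\
&v_*\le3\Lambda_0 .\label{cond2}
\end{align}
If $\delta<l_1/2$, define $K_1$ by $J_1^\cl(K_1)=\delta$ and put $J_*=J_2^\cl(K_1)$. Otherwise put $J_*=l_2/2$.

{\it Under (\ref{cond1}), every spectrum obeys}
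\begin{equation}
0<\Delta\bar u\le\Delta\bar u^\cl,\qquad
-\delta-J_*<\Delta\bar d\le\Delta\bar d^\cl,\qquad
\delta<\Delta<\delta+2J_* .
\label{B}
\end{equation}
{\it In case (C), if (\ref{cond2}) also holds,}
\begin{equation}
\Delta\bar u^\fl\le\Delta\bar u\le\Delta\bar u^\cl,\qquad
\Delta\bar d^\fl\le\Delta\bar d\le\Delta\bar d^\cl .
\label{C}
\end{equation}
{\it At given charges and $\delta$, none of the four limits in (\ref{C}) can be improved. For $\delta<l_1/2$ the same is true of the six limits in (\ref{B}).}

We begin the proof with the reference functions. Their derivatives with respect to the scale are
\begin{equation}
\partial r^\cl=\frac{vK}{2(v^2+K^2)^{3/2}},\qquad
\partial r^\fl=\frac v{4\Lambda^2\cosh^2(v/2\Lambda)} .
\end{equation}
In both cases $\partial r/v$ decreases with $v$. The first condition in (\ref{cond1}) says that $\int_{v_2}^{v_3}v\,dv\le\int_{v_1}^{v_2}v\,dv$, so $\partial J_2\le\partial J_1$. Moreover $v^2\partial r$ increases with $v$, always in the classical case and for $v\le3\Lambda$ in the flat one. The point $v_*$ is defined by $\int_{v_2}^{v_3}dv/v^2=\int_{v_3}^{v_*}dv/v^2$, and it lies below $v_4$. Therefore
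\begin{equation}
\partial J_2\le\partial J_1,\qquad \partial J_2\le\partial J_3,
\label{dJ}
\end{equation}
where the second inequality is asserted in the flat case only for $\Lambda\ge\Lambda_0$.

Now let $e_k=J_k-J_k^\cl(K_0)$. By Eq.(\ref{roots}) $e_1+e_3=0$, so that
\begin{equation}
\Delta\bar u-\Delta\bar u^\cl=e_2+e_3=e_2-e_1,\qquad
\Delta\bar d-\Delta\bar d^\cl=-e_1-e_2=e_3-e_2 .
\label{e}
\end{equation}
If $K(v_2)\le K_0$, the first property gives $e_2,e_3\le0$. If $K(v_2)>K_0$, it gives $J_1\ge J_1^\cl(K(v_2))$ and $J_2\le J_2^\cl(K(v_2))$, whence
\begin{equation}
e_2-e_1\le\int_{K_0}^{K(v_2)}(\partial J_2^\cl-\partial J_1^\cl)\,dK\le0 .
\end{equation}
Similarly, $K(v_3)\ge K_0$ gives $e_1,e_2\ge0$, while $K(v_3)<K_0$ gives
\begin{equation}
e_3-e_2\le\int_{K(v_3)}^{K_0}(\partial J_2^\cl-\partial J_3^\cl)\,dK\le0 .
\end{equation}
This proves both classical upper limits.

For case (C) take instead $e_k=J_k-J_k^\fl(\Lambda_0)$. Eq.(\ref{e}) holds with ``fl'' in place of ``cl'', and we use the second property. If $\Lambda(v_2)\ge\Lambda_0$ then $e_2,e_3\ge0$, and if $\Lambda(v_3)\le\Lambda_0$ then $e_1,e_2\le0$. In the respective opposite cases
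\begin{align}
e_2-e_1&\ge\int_{\Lambda(v_2)}^{\Lambda_0}(\partial J_1^\fl-\partial J_2^\fl)\,d\Lambda\ge0,\nonumber\\
e_3-e_2&\ge\int_{\Lambda_0}^{\Lambda(v_3)}(\partial J_3^\fl-\partial J_2^\fl)\,d\Lambda\ge0 .
\end{align}
This proves the lower limits in (\ref{C}).

The remaining limits in (\ref{B}) follow from $J_k>0$, $J_1<\delta$ and $J_2<J_*$. The last inequality is immediate for $\delta\ge l_1/2$. For $\delta<l_1/2$, the chain $J_1^\cl(K(v_2))\le J_1<\delta$ gives $K(v_2)<K_1$, and so $J_2\le J_2^\cl(K(v_2))<J_*$.

Three constructions show that the limits are optimal.
\begin{itemize}
\item A level with $N>v_4$ states and $N/\sinh\eps=K_0$ attains the classical values.
\item Within case (C), $g=\Lambda_0$ attains the flat values. A step of height $K_0e^{\eps_0}/2$ at $\eps_0\to\infty$ gives $n\to K_0e^\mu/2$ and approaches the classical ones.
\item Take a level with $v_2\le N\le v_3$ states and $N/\sinh\eps=K_1$. Add a second level with a fixed number of states larger than $v_4$, and send its energy to infinity. For $v_i<N$ the potential stays bounded and the second level empties. For $v_i\ge N$ the potential diverges and $n(-\mu_i)\to0$, as it does for the first level alone when $v\to N$. Thus $(J_1,J_2,J_3)\to(\delta,j,0)$, and $j$ runs from $0$ to $J_*$ as $N$ runs from $v_2$ to $v_3$. This gives the other four limits in (\ref{B}).
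\end{itemize}
In the limiting constructions $\delta$ is restored to its exact value by a vanishingly small change of $K_0$ or $K_1$, since its limit is strictly increasing in that scale.

In case (C) the difference $\Delta$ is constrained more tightly than (\ref{C}) alone would show. Put $J=J_2=(\Delta-\delta)/2$, and define $K_J$ and $\Lambda_J$ by $J_2^\cl(K_J)=J=J_2^\fl(\Lambda_J)$. By continuity $K(v)=K_J$ somewhere in $[v_2,v_3]$, and the same holds for $\Lambda(v)=\Lambda_J$. The two properties then give
\begin{equation}
J_1^\cl(K_J)\le J_1\le J_1^\fl(\Lambda_J),\qquad
J_3^\fl(\Lambda_J)\le J_3\le J_3^\cl(K_J).
\end{equation}
Adding them, we obtain, {\it without need of (\ref{cond1}) or (\ref{cond2}),}
\begin{equation}
J_1^\cl(K_J)+J_3^\fl(\Lambda_J)\le\delta\le J_1^\fl(\Lambda_J)+J_3^\cl(K_J).
\label{band}
\end{equation}
Both outer members increase with $J$, so (\ref{band}) confines $\Delta$ to an interval.

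\medskip\noindent{\bf Modified weights and evolution.}
The fits \cite{BBS,BS15,BBGS} depart from Eq.(\ref{general}). They use different weights for quarks and antiquarks, and multiply the two gas terms by $\mu_i$ and $1/\mu_i$ respectively, with $\mu_i>0$. A weaker relation survives for this form, with arbitrary flavour-independent weights.

Write the gas terms as $n=\mu n_0$ and $s=s_0/\mu$. Here $n_0$ and $s_0$ are positive superpositions of $F(\eps-\mu)$ and $F(\eps+\mu)$. From $F'=-F(1-F)$, $F''(y)=-F'(y)\tanh(y/2)$ and $\eps\ge0$, we get
\begin{equation}
n_0''+\tau n_0'\ge0,\qquad s_0''+\tau s_0'\ge0,\qquad -2s_0'\ge s_0 .
\end{equation}
Consequently
\begin{align}
n''+\tau n'&=2n_0'+\tau n_0+\mu(n_0''+\tau n_0')\ge0,\nonumber\\
s''+\tau s'&=\frac{s_0''+\tau s_0'}\mu-\frac{2s_0'+\tau s_0}{\mu^2}+\frac{2s_0}{\mu^3}\ge0 .
\end{align}
Since $n'>0>s'$, this means $n''/n'\ge-\tau\ge s''/s'$. Hence $r=-s'/(n'-s')$ is non-increasing.

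For charges ordered as above, $(J_1,J_2,J_3)$ is then a non-negative combination of $(l_1,0,0)$, $(l_1,l_2,0)$ and $(l_1,l_2,l_3)$. Recall that $a_u=l_2+l_3$, $a_d=-l_1-l_2$ and $u_v-d_v=l_1+l_3$. If $l_2\le l_1$ and $l_2\le l_3$, each of the three vectors satisfies the linear inequalities
\begin{equation}
\frac{\Delta\bar u}{a_u}\le\frac\delta{u_v-d_v}\le\frac{\Delta\bar d}{a_d},\qquad
\Delta\le\left(1+\frac{2l_2}{l_1}\right)\delta ,
\label{weak}
\end{equation}
which therefore hold in general. The update \cite{B26} has flavour-dependent normalizations and is not covered.

Finally, suppose that $\Delta s=\Delta\bar s=0$ at the input scale, as in \cite{BMMT}. Then $q_v$, $\delta$, $\Delta q-\Delta s$ and $\Delta\bar q-\Delta s$ are non-singlet combinations. At leading order they all evolve by the same convolution, whose kernel is non-negative, and this only changes the weight with which $\rho_x$ is integrated. After this subtraction of $\Delta s$, the statements for cases (B) and (C) thus hold at every $x$ and every higher $Q^2$. Conditions (\ref{cond1}) and (\ref{cond2}) must be checked for the quantity considered.

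\section{Discussion of the results}

We now consider the first moments, for which $u_v=2$ and $d_v=1$. We impose the Bjorken sum rule, which has been verified since \cite{BMMT} appeared \cite{COMPASS}, and take
\begin{equation}
a_u=0.84,\qquad a_d=-0.43,\qquad g_A=a_u-a_d=1.27 .
\label{input}
\end{equation}
These values are close to those used in \cite{Bh00} and to the lattice results $0.864(16)$ and $-0.426(16)$ \cite{lattice}. They give
\begin{equation}
(v_1,v_2,v_3,v_4)=(0.285,\;0.580,\;0.715,\;1.420).
\end{equation}
The Drell-Yan determination of the defect is $\delta=0.118\pm0.012$ \cite{E866}. Over this range all our conditions hold:
\begin{equation}
v_1^2+v_3^2=0.592<0.672<2v_2^2,\qquad v_*=0.932<1.06<3\Lambda_0<v_4,
\end{equation}
and $\delta<l_1/2=0.1475$.

The resulting intervals are listed in Table 1. They are direct evaluations of the elementary functions (\ref{prim}). For instance, at $J=0.0183$ the right member of (\ref{band}) is $0.116$, and at $J=0.0218$ the left member is $0.119$. For $\delta=0.118$ we obtain
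\begin{align}
1<\Delta/\delta&<1.81\qquad\mbox{for any spectrum},\label{resB}\\
1.31<\Delta/\delta&<1.37\qquad\mbox{in case (C)}.\label{resC}
\end{align}
Even the modified form obeys $\Delta/\delta<1.92$, by Eq.(\ref{weak}), if it reproduces the charges (\ref{input}).

The lower end of (\ref{resB}) is Bhalerao's inequality, which we have shown to be optimal for a general spectrum. The upper limit is new, and so are the finite limits on the separate polarizations. Every spectrum has $\Delta\bar u<0.072$ and $\Delta\bar d<-0.084$, so the total helicity of the light antiquarks must be below $-0.012$.

With thermal transverse motion the freedom almost disappears. At fixed inputs $\Delta$ is determined to about $\pm2\%$ for all the functions in Eq.(\ref{kt}), and the relation $\Delta\approx\delta$ is excluded. We have not proved that (\ref{resC}) is optimal. There is little room to improve it, because the classical and flat gases already give $1.33$ and $1.36$.

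The link sought in \cite{BMMT} can now be written down. The Gottfried sum is $I_G=(1-2\delta)/3$. The part of the Bjorken sum that the quarks alone fail to supply is
\begin{equation}
\frac{g_A}6-\frac{\Delta u-\Delta d}6=\frac\Delta{4\delta}\left(\frac13-I_G\right).
\end{equation}
In case (C) the coefficient $\Delta/4\delta$ lies between $0.327$ and $0.343$. The two defects are thus tied together without any violation of the Bjorken sum rule, since the antiquarks carry the missing part.

The global analysis \cite{JAM} finds $\Delta\bar u=0.044(17)$ and $\Delta\bar d=-0.056(24)$ for $x>0.01$ at $Q^2=4$~GeV$^2$. The signs agree with ours, and the magnitudes are about $1.3$ standard deviations below our intervals for case (C). This comparison is only indicative, because those moments are truncated. A proper test would apply our inequalities to moments truncated in the same way, or Eq.(\ref{A}) point by point.

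Our statements are theorems about the statistical description and do not follow from QCD. They need the equilibrium condition (\ref{equil}), which \cite{BMMT} did not impose, and we have made no new fit. The intervals do not include the errors and scheme dependence of (\ref{input}), or corrections beyond leading order.

\section{Conclusions}

For Fermi-Dirac partons in equilibrium, the unknown weight function does not prevent a determination of the polarized sea. The gas plus liquid form gives $\Delta\bar u(x)$ and $\Delta\bar d(x)$ in closed form, Eqs.(\ref{closed}) and (\ref{A}). For any other spectrum these values are optimal upper bounds, under conditions that the measured first moments satisfy. Thermal transverse motion adds optimal lower bounds close to them. In that case, at the central values of the measured charges and defect, the relation between the Gottfried and spin sum rules becomes
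\begin{equation}
\Delta\bar u-\Delta\bar d=(1.34\pm0.03)\,(\bar d-\bar u),
\end{equation}
where the range covers every weight function, temperature and liquid term.

\noindent{\bf Table 1.}
\begin{center}
\small
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $\delta$ & $0.106$ & $0.118$ & $0.130$\\
\hline
Scales & $K_0$ & $0.578$ & $0.633$ & $0.690$\\
 & $\Lambda_0$ & $0.355$ & $0.382$ & $0.410$\\
 & $K_1$ & $1.47$ & $2.11$ & $3.62$\\
\hline
Case (B) & $\Delta\bar u$ & $(0,\,0.063)$ & $(0,\,0.072)$ & $(0,\,0.082)$\\
 & $\Delta\bar d$ & $(-0.147,\,-0.077)$ & $(-0.166,\,-0.084)$ & $(-0.186,\,-0.091)$\\
 & $\Delta$ & $(0.106,\,0.187)$ & $(0.118,\,0.214)$ & $(0.130,\,0.242)$\\
\hline
Case (C) & $\Delta\bar u$ & $(0.056,\,0.063)$ & $(0.066,\,0.072)$ & $(0.076,\,0.082)$\\
 & $\Delta\bar d$ & $(-0.087,\,-0.077)$ & $(-0.094,\,-0.084)$ & $(-0.100,\,-0.091)$\\
 & $\Delta$ & $(0.138,\,0.146)$ & $(0.155,\,0.162)$ & $(0.171,\,0.178)$\\
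\hline
\end{tabular}
\end{center}

\noindent{\bf Table caption}

\medskip\noindent
Table 1. Allowed first moments for the charges (\ref{input}) and three values of $\delta=\bar d-\bar u$, from Eqs.(\ref{B}), (\ref{C}) and (\ref{band}). Case (B) is an arbitrary spectrum, and case (C) a non-decreasing density of states. The intervals are rounded outwards.

\end{document}
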